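\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\allowdisplaybreaks

\begin{document}
\title{The Storage Overhead of Private Information Retrieval\\ with One Round and with Many}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two messages and two databases, Sun and Jafar showed that multiround private information retrieval (PIR) reaches rate $2/3$ with storage overhead about $1.344$, whereas single-round, linear, zero-error schemes need overhead $3/2$. We replace both halves of this result by optimal statements for any number $K$ of messages. In their model, two rounds suffice for rate approaching $1$ with overhead exactly $1$, zero error, and privacy against any proper subset of the databases. For single-round, linear, zero-error schemes with overhead $\alpha$ and any number of databases, the supremum of the rate is exactly $1-(K-1)/(K\alpha)$. We also show that no single-round scheme, linear or not, has rate above $1-1/\alpha+6K^{-1/3}$, so that MDS coding is asymptotically optimal among all storage codes. The two-round scheme protects only one retrieval. We prove that a multiround scheme which protects two retrievals needs, asymptotically, at least half the redundancy of the best single-round scheme.
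\end{abstract}

\section{Introduction}

In private information retrieval (PIR) \cite{CKGS}, a user obtains one of $K$ messages from $N$ databases while hiding its index from any $T$ of them. Two costs are of interest. The rate $R$ is the message size divided by the download. The storage overhead $\alpha$ is the total storage divided by the total size of the messages. When each database holds every message, Sun and Jafar \cite[Theorem 1]{SJ} proved that the supremum of achievable rates is
\begin{equation}
C=\left(1+T/N+\cdots+(T/N)^{K-1}\right)^{-1},\label{eq:C}
\end{equation}
even with several rounds of adaptive queries and a vanishing probability of error.

Their second theorem concerns storage, for $K=N=2$, $T=1$ and $R=2/3$. It gives a multiround, non-linear, $\epsilon$-error scheme with $\alpha=\frac34+\frac38\log_2 3\approx1.344$, and shows that single-round, linear, zero-error schemes need $\alpha\ge3/2$. For the same parameters, Tian, Sun and Chen \cite{TSC} later found a single-round non-linear scheme with $\alpha\approx1.439$, and Tian \cite{Tian} proved that single-round schemes need $\alpha\ge4/3$. These numbers leave open whether interaction saves any storage once non-linear codes are allowed.

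For general parameters, the single-round tradeoff between $\alpha$ and $R$ has been found for restricted classes of storage. These include a class of linear schemes that encode the messages separately \cite{CHY}, separate MDS codes \cite{BU}, and uncoded storage \cite{AKT}. Separate MDS codes give rate $1-1/\alpha$ in the limit of many messages. Joint encoding can do better for finite $K$ \cite{CHY,ST}. Xu, Shi, Lan and Fang \cite{XSLF} recently proved $R\le1-(K-1)/(K\alpha)$ for systematic MDS array codes with a prescribed placement of the messages, and attained this rate for rational $\alpha\le1+1/K$. For unrestricted storage, Tian \cite{Tian} and Guo, Zhou and Tian \cite{GZT} gave converse bounds and approximate characterizations, which do not determine the tradeoff.

This paper makes three contributions. First, we determine the whole multiround tradeoff in the model of \cite{SJ}. Whenever $T<N$, the point $(\alpha,R)=(1,1)$ is achievable. Interaction therefore removes all redundancy and also takes the rate above \eqref{eq:C}. Second, we determine the single-round linear tradeoff for every $K$ when the number of databases is unrestricted. Third, we show that as $K$ grows, non-linear single-round schemes obey the same limit $R\le1-1/\alpha$. For multiround schemes that stay private under repeated use, we obtain the optimal redundancy $\alpha-1$ in this limit to within a factor of two.

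\medskip
\noindent{\it Notation: We write $[m:n]=\{m,\dots,n\}$, $X_{m:n}=(X_m,\dots,X_n)$, $X(m:n)=(X(m),\dots,X(n))$ and $X_{\cT}=(X_n)_{n\in\cT}$. Equality in distribution is written $X\sim Y$.}

\section{Problem Statement}

We use the model of \cite{SJ}. The messages $W=(W_1,\dots,W_K)$, $K\ge2$, are independent uniform strings of $L$ bits. Database $n\in[1:N]$ stores a function $S_n$ of $W$, and
\[
\alpha=\frac{1}{KL}\sum_{n=1}^N H(S_n).
\]
The user has private randomness $\bF$, and $\bG$ is randomness known to all parties. Both are discrete, and $\bF,\bG,W$ are independent. Put $\Omega=(\bF,\bG)$.

A retrieval of $W_k$ takes $\Gamma$ rounds. In round $\gamma$, the query $Q_n^{[k]}(\gamma)$ to database $n$ is a function of $k$, $\bF$ and the answers of earlier rounds. The answer $A_n^{[k]}(\gamma)$ is a function of $Q_n^{[k]}(1:\gamma)$, $S_n$ and $\bG$. Let $A^{[k]}$ collect all answers of all rounds. The user decodes $W_k$ from $(A^{[k]},\Omega)$ with error probability at most $P_e$. By Fano's inequality,
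\begin{equation}
\mbox{[Correctness]}\qquad H(W_k\mid A^{[k]},\Omega)\le\epsilon L,\label{corr}
\end{equation}
where $\epsilon=P_e+1/L$. For a zero-error scheme we take $\epsilon=0$.

The rate is $R=L/D$, where $D$ is the expected number of downloaded bits. As usual, an answer is self-delimiting given $\bG$ and the preceding exchange with its database, so its conditional entropy is at most its expected length.

Let $\Pi_{\cT}^{[k]}=(Q_{\cT}^{[k]}(1:\Gamma),A_{\cT}^{[k]}(1:\Gamma),\bG)$ be the transcript seen by a set $\cT$ of databases. Every scheme must satisfy the constraint of \cite{SJ}: for all $k,k'$ and all $|\cT|=T$,
\begin{equation}
\mbox{[Privacy]}\qquad (\Pi_{\cT}^{[k]},S_{\cT})\sim(\Pi_{\cT}^{[k']},S_{\cT}).\label{priv}
\end{equation}
In particular, $D$ does not depend on $k$. We call a scheme \emph{reusable} if it satisfies the stronger constraint
\begin{equation}
\mbox{[Reusable Privacy]}\qquad (\Pi_{\cT}^{[k]},W)\sim(\Pi_{\cT}^{[k']},W).\label{reuse}
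\end{equation}
Lemma \ref{lem:reuse} below explains the name. Every single-round scheme is reusable, because $(Q_{\cT}^{[k]}(1),\bG)$ is independent of $W$ and has the same law for all $k$. Either constraint for $T$ implies the same constraint for $T=1$.

A pair $(\alpha,R)$ with $R>0$ is \emph{achievable} if there is a sequence of schemes with $L\to\infty$ and $P_e\to0$ whose overheads are at most $\alpha+o(1)$ and whose rates are at least $R-o(1)$. A single-round scheme is \emph{linear} if the messages are vectors over a finite field, each $S_n$ is linear in $W$, and for each value of $\Omega$ the answer of database $n$ is linear in $S_n$.

\section{Results}

\subsection{Multiround Perspective}

\begin{theorem}\label{thm:multi}
If $T<N$, then $(\alpha,R)$ is achievable if and only if $\alpha\ge1$ and $R\le1$. Moreover, for infinitely many $L$ there is a two-round, zero-error scheme with
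\[
\alpha=1,\qquad D\le L+(T+1)\log_2(KL)+K.
\]
If $T=N$, then $(\alpha,R)$ is achievable if and only if $\alpha\ge1$ and $R\le1/K$.
\end{theorem}

The converse is proved in Section \ref{sec:multi}. For $T=N$, achievability consists of storing one copy of the messages and downloading all of it. For $T<N$, we store the data in a secret order. This device is familiar from oblivious RAM \cite{GO} and from PIR with a trusted setup or a secret key \cite{GGM,CHR}. The present model provides no such key, so we take the key from the messages and spread it over the databases.

\subsubsection{A scheme with $\alpha=1$ and $R=2/3$ for $K=2$, $N=2$, $T=1$}

Let $W_1=(r_1,u)$ and $W_2=(r_2,v)$ have two bits each. The storage is as follows.
\[
\begin{array}{|c|c|c|}\hline
 & r_1=r_2 & r_1\ne r_2\\ \hline
S_1 & (r_1,u) & (r_1,v)\\ \hline
S_2 & (r_2,v) & (r_2,u)\\ \hline
\end{array}
\]
The user downloads $r_1$ and $r_2$, and then fetches the missing bit from the database that holds it. The four stored bits are independent and uniform. Hence, given its own storage, a database receives a second query with probability $1/2$ whichever message is wanted. The scheme is private, has no errors, and has $\alpha=1$ and $R=2/3$.

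\subsubsection{A scheme with $\alpha=1$ and $R\to1$ for all $K$ and $T<N$}

For an integer $b$, let $L=\lceil(2^b+(T+1)b)/K\rceil$ and $s=KL-2^b$. Then $(T+1)b\le s<(T+1)b+K$. Take $b$ large enough that $L\le2^b$.

Concatenate the messages. Call the first $s$ bits the header, and write the remaining bits as $B(i)$, $i\in\mathbb{Z}_{2^b}$. Read the first $(T+1)b$ header bits as elements $r_1,\dots,r_{T+1}$ of $\mathbb{Z}_{2^b}$, and put
\[
r=r_1+\cdots+r_{T+1},\qquad B'(i)=B(i-r).
\]
Database $n\le T+1$ stores $r_n$. The other header bits and the bits of $B'$ are divided among the databases by any fixed partition. The map from $W$ to the pair (header, $B'$) is a bijection. The $KL$ stored bits are therefore independent and uniform, and $\alpha=1$.

For each $k$ there is a fixed $p_k$ such that the bits of $W_k$ outside the header lie among $B(p_k),\dots,B(p_k+L-1)$. In the first round the user downloads the header. In the second round the user computes $P=p_k+r$ and requests $B'(P),\dots,B'(P+L-1)$ from the databases that hold them. This recovers $W_k$ with download $L+s$, which is within the claimed bound.

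To check privacy, fix $\cT$ with $|\cT|=T$ and choose $n_0\in[1:T+1]\setminus\cT$. Let $Y$ consist of all stored bits except those of $r_{n_0}$. Then $(\Pi_{\cT}^{[k]},S_{\cT})$ is a function of $(Y,P)$, and this function does not depend on $k$. Since $r_{n_0}$ is uniform and independent of $Y$, so is $P$, for every $k$. This proves \eqref{priv}.

\medskip
We make two remarks on the theorem.
\begin{enumerate}
\item It separates multiround schemes from all single-round schemes, including non-linear ones. For $K=N=2$ and $T=1$, the latter have $R\le2/3$, and they need $\alpha\ge4/3$ at that rate \cite{Tian}.
\item It is consistent with \eqref{eq:C}, which assumes that each database knows all of $W$. Sun and Jafar observed that the privacy of their own multiround scheme depends on the databases not knowing $W$. Ours has the same dependence, and neither scheme is reusable. Section \ref{sec:general} shows that this cannot be avoided at $(\alpha,R)=(1,1)$.
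\end{enumerate}

\subsection{Linear Single-Round Perspective}

\begin{theorem}\label{thm:linear}
Let $T=1$. For all $K$ and $N$, every single-round, linear, zero-error scheme satisfies
\begin{equation}
R\le1-\frac{K-1}{K\alpha}.\label{eq:linear}
\end{equation}
For every $K$ and every rational $\alpha\ge1$, such a scheme attains equality for some $N$.
\end{theorem}

The converse is proved in Section \ref{sec:linear}. The theorem relates to earlier work as follows.
\begin{enumerate}
\item For $K=2$ and $R=2/3$ it gives the bound $\alpha\ge3/2$ of \cite{SJ}, now for any number of databases.
\item The right side of \eqref{eq:linear} is the expression found in \cite{XSLF} for a particular family of storage codes. Schemes meeting it were known for $\alpha\le1+1/K$ \cite{XSLF}, and for $K=2$ with $2\alpha$ an integer \cite{ST}. The scheme below covers all rational $\alpha$, but in general uses a number of databases exponential in $K$.
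\item Linearity cannot be dropped, since the non-linear scheme of \cite{TSC} violates \eqref{eq:linear}.
\end{enumerate}

\subsubsection{A linear scheme that meets the bound}

Each database will store one symbol, and privacy will come from recovery sets that cover the databases evenly, as in smooth codes \cite{KT}. For $\alpha=1$ the user downloads everything. Otherwise write $\alpha=1+a/(Kb)$ with positive integers $a,b$. Let $(I_b\mid E)$ generate an $[a+b,b]$ MDS code over a large enough field of characteristic two.

Arrange $W_k$ as an array of $ba^{K-1}$ field symbols $W_k(x_1,\dots,x_K)$, where $x_k\in[1:b]$ and every other coordinate lies in $[1:a]$. For $x\in[1:a]^K$ define
\[
\widehat W_k(x)=\sum_{i=1}^b E_{i,x_k}W_k(x_1,\dots,x_{k-1},i,x_{k+1},\dots,x_K),
\qquad Z(x)=\sum_{k=1}^K\widehat W_k(x).
\]
Store every message symbol and every $Z(x)$ in a database of its own. Then $N=(Kb+a)a^{K-1}$, and the overhead is $\alpha$.

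To retrieve $W_k$, partition the databases into $a+b$ layers:
\begin{align*}
&\{W_k(x):x_k=i\}, && i\in[1:b],\\
&\{Z(x):x_k=c\}\cup\{W_{k'}(x):k'\ne k,\ x_k=c\}, && c\in[1:a].
\end{align*}
Layer $c$ of the second kind determines $\widehat W_{k'}(x)$ for all $k'\ne k$ and all $x$ with $x_k=c$. It therefore determines $\widehat W_k(x)$ for these $x$. Now fix all coordinates except the $k$-th. The corresponding $b$ entries of $W_k$ and $a$ entries of $\widehat W_k$ form an MDS codeword, and each layer reveals a different position of it. Thus any $b$ layers determine $W_k$.

The user picks $b$ layers uniformly at random and downloads their symbols. Each database is asked for its symbol with probability $b/(a+b)$ regardless of $k$, so the scheme is private. Its rate is
\[
\frac{ba^{K-1}}{Nb/(a+b)}=\frac{a+b}{Kb+a}=1-\frac{K-1}{K\alpha}.
\]

\subsection{Non-Linear and Reusable Perspective}\label{sec:general}

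Consider several retrievals from the same storage, each using an independent copy of $\Omega$. Call them \emph{jointly private} if, for every $|\cT|=T$, the joint law of $S_{\cT}$ and all transcripts seen by $\cT$ does not depend on the requested indices.

\begin{lemma}\label{lem:reuse}
If two retrievals are jointly private, then the scheme is reusable. If the scheme is reusable, then any number of retrievals are jointly private.
\end{lemma}
\begin{proof}
The transcripts are independent given $W$, which proves the second claim. For the first, fix a transcript $\pi$ and let $f_k(w)=\Pr(\Pi_{\cT}^{[k]}=\pi\mid W=w)$. When the requests are $k$ and $k'$, both transcripts equal $\pi$ with probability $\mathbb{E}[f_k(W)f_{k'}(W)]$. This number is the same for all pairs, including those with $k=k'$. Hence $\mathbb{E}[(f_k(W)-f_{k'}(W))^2]=0$, which is \eqref{reuse}.
\end{proof}

A reusable scheme remains private if every database is given all of $W$. Its rate is therefore limited by \eqref{eq:C}, whatever its storage. The next theorem limits its rate in terms of $\alpha$.

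\begin{theorem}\label{thm:general}
For all $K,N,T$, with non-linear and $\epsilon$-error schemes allowed:
\begin{enumerate}
\item If $(\alpha,R)$ is achievable by single-round schemes, then
\[
R\le1-\frac1\alpha+6K^{-1/3}.
\]
\item If $(\alpha,R)$ is achievable by reusable multiround schemes, then
\[
R\le1-\frac1{2\alpha-1}+6K^{-1/3}.
\]
\end{enumerate}
\end{theorem}

The two statements are proved in Sections \ref{sec:single} and \ref{sec:reusable}. They have the following consequences for $T=1$.
\begin{enumerate}
\item Let $C_K(\alpha)$ be the supremum of single-round rates with overhead at most $\alpha$, over all $N$. By Theorems \ref{thm:linear} and \ref{thm:general}, for every $\alpha\ge1$,
\[
1-\frac1\alpha+\frac1{K\alpha}\le C_K(\alpha)\le1-\frac1\alpha+6K^{-1/3}.
\]
In particular, $\lim_{K\to\infty}C_K(\alpha)=1-1/\alpha$.
\item For fixed $N$ the limit is the same whenever $\alpha=a/b$ with integers $1\le b\le a\le N$. Indeed, an $[a,b]$ MDS code on $a$ databases supports the rate $(\sum_{i=0}^{K-1}(b/a)^i)^{-1}$ \cite{BU}. So the gain from joint or non-linear encoding vanishes as $K$ grows.
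\item As $K\to\infty$, the least single-round redundancy $\alpha-1$ at rate $R<1$ is $R/(1-R)$. Reusable multiround schemes need at least half of this. We do not know whether they need all of it.
\end{enumerate}

\section{Proof of Theorem \ref{thm:multi} -- Converse}\label{sec:multi}

The answers are determined by $(S_{1:N},\Omega)$, and $\Omega$ is independent of $W$. So \eqref{corr} gives $H(W_k\mid S_{1:N})\le\epsilon L$ for each $k$, and
\begin{equation}
H(W\mid S_{1:N})\le K\epsilon L.\label{store}
\end{equation}
Hence $\alpha\ge1-\epsilon$. Also $(1-\epsilon)L\le I(W_k;A^{[k]}\mid\Omega)\le D$. Every achievable pair thus has $\alpha\ge1$ and $R\le1$.

Let $T=N$. The conditional law of $\Pi^{[k]}_{[1:N]}$ given $W$ equals its conditional law given $S_{1:N}$. By \eqref{priv} the latter does not depend on $k$. The scheme is therefore reusable, and \eqref{eq:C} gives $R\le1/K$. \qed

\section{Proof of Theorem \ref{thm:linear} -- Converse}\label{sec:linear}

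From now on, information is measured in units of $L$ bits, and $d=D/L$. We start with definitions and a lemma that apply to every reusable scheme. They are used again in Sections \ref{sec:single} and \ref{sec:reusable}.

A \emph{side variable} is a discrete random variable $V$ such that $(V,W)$ is independent of $\Omega$. Whenever several side variables appear together, their tuple is understood to be a side variable. Define
\begin{align*}
h_n(V)&=\sum_{\gamma=1}^\Gamma H\big(A_n^{[k]}(\gamma)\mid Q_n^{[k]}(1:\gamma),A_n^{[k]}(1:\gamma-1),\bG,V\big),
&\delta(V)&=\sum_{n=1}^N h_n(V),\\
\nu^{[k]}(V)&=H(A^{[k]}\mid\Omega,V,W_k),
&\nu(V)&=\frac1K\sum_{k=1}^K\nu^{[k]}(V).
\end{align*}
Thus $\delta(V)$ is the download and $\nu(V)$ the interference that remain once $V$ is known. By \eqref{reuse} and the Markov chain $V-W-\Pi_n^{[k]}$, the value $h_n(V)$ does not depend on $k$. All four quantities depend only on the law of $(V,W)$, and none increases when $V$ is replaced by $(V,X)$.

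In a single-round scheme, $A_n^{[k]}$ is a function of $(Q_n^{[k]},\bG,S_n)$ and the query is a function of $\Omega$. Consequently
\begin{equation}
h_n(V)=H(A_n^{[k]}\mid\Omega,V),\quad\mbox{which depends only on the law of }(S_n,V).\label{local}
\end{equation}

\begin{lemma}\label{lem:basic}
For a reusable scheme, every $k$ and every side variable $V$,
\begin{align}
\delta(V)&\ge\nu^{[k]}(V)+H(W_k\mid V)-\epsilon,\label{basic}\\
\delta(V)&\le d,\qquad \nu^{[k]}(V)\le d-1+\epsilon.\label{initial}
\end{align}
For a single-round scheme we also have, for every $n$ and $X$,
\begin{equation}
\nu^{[k]}(V)-\nu^{[k]}(V,X)\ge h_n(V,W_k)-h_n(V,W_k,X).\label{drop}
\end{equation}
\end{lemma}
\begin{proof}
The queries up to round $\gamma$ are determined by $\Omega$ and the earlier answers. Hence
\begin{align*}
\delta(V)&\ge\sum_{\gamma}\sum_n H\big(A_n^{[k]}(\gamma)\mid A_{1:N}^{[k]}(1:\gamma-1),\Omega,V\big)
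\ge H(A^{[k]}\mid\Omega,V)\\
&=\nu^{[k]}(V)+I(W_k;A^{[k]}\mid\Omega,V)
\overset{\eqref{corr}}{\ge}\nu^{[k]}(V)+H(W_k\mid V)-\epsilon.
\end{align*}
For constant $V$ we have $\delta(V)\le d$, and \eqref{basic} then gives $\nu^{[k]}(V)\le d-1+\epsilon$. Monotonicity extends both bounds to all $V$. Finally, by \eqref{local}, inequality \eqref{drop} says that
$I(X;A^{[k]}\mid\Omega,V,W_k)\ge I(X;A_n^{[k]}\mid\Omega,V,W_k)$.
\end{proof}

Now let the scheme be single-round, linear and zero-error. Identify each linear function of $W$ with the space of linear forms that it determines. Entropy is then proportional to dimension, so
\begin{equation}
H(U)+H(Y)=H(U+Y)+H(U\cap Y).\label{modular}
\end{equation}
For each value $\omega$ of $\Omega$, the answer of database $n$ is a subspace $A_{n,\omega}\subseteq S_n$, and $h_n(U)$ is the average of $H(A_{n,\omega}+U)-H(U)$ over $\omega$. Submodularity of entropy and \eqref{modular} give
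\begin{equation}
h_n(Y)-h_n(Y+U)\ge h_n(Y\cap U)-h_n(U).\label{submod}
\end{equation}

The next lemma sorts the contents of a database by how heavily the queries use them. It is a version of the Harder--Narasimhan filtration \cite{HN}.

\begin{lemma}\label{lem:chain}
For each $n$ there are subspaces $0=U_0\subset\cdots\subset U_p\subseteq S_n$ with $h_n(U_p)=0$, and levels $0<\mu_1\le\cdots\le\mu_p$, such that for $i\in[1:p]$,
\begin{align}
H(U_i\mid U_{i-1})&=\mu_i\,[h_n(U_{i-1})-h_n(U_i)],\label{chain1}\\
H(U_i\mid Y)&\le\mu_i\,[h_n(Y)-h_n(Y+U_i)]\quad\mbox{for every subspace }Y\supseteq U_{i-1}.\label{chain2}
\end{align}
\end{lemma}
\begin{proof}
As long as $h_n(U_{i-1})>0$, choose $U_i$ with $U_{i-1}\subsetneq U_i\subseteq S_n$ to maximize
\[
\frac1{\mu_i}=\frac{h_n(U_{i-1})-h_n(U_i)}{H(U_i)-H(U_{i-1})}.
\]
The maximum is positive because $h_n(S_n)=0$, and \eqref{chain1} holds by definition. If we had $\mu_{i+1}<\mu_i$, then $U_{i+1}$ would have given a larger ratio than $U_i$ at step $i$. For $Y\supseteq U_{i-1}$, maximality gives
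\[
\mu_i[h_n(U_{i-1})-h_n(Y\cap U_i)]\le H(Y\cap U_i)-H(U_{i-1}).
\]
Subtracting this from \eqref{chain1} yields
$H(U_i)-H(Y\cap U_i)\le\mu_i[h_n(Y\cap U_i)-h_n(U_i)]$.
Now \eqref{chain2} follows from \eqref{modular} and \eqref{submod}.
\end{proof}

\subsection*{Storage Bound}

Merge the steps of the $N$ chains into one list with levels $M_1\le\cdots\le M_J$, keeping the order within each chain. Let $U_{n,j}$ be the subspace reached in database $n$ after $j$ steps of the list. For $j\in[0:J]$ put
\[
V_j=\sum_n U_{n,j},\quad y_j=\sum_n h_n(U_{n,j}),\quad \nu_j=\nu(V_j),\quad \rho_j=\frac1K\sum_k H(W\mid V_j,W_k).
\]
Since $H(W\mid V_j,W_k)\le\sum_{k'\ne k}H(W_{k'}\mid V_j)$, we have
\begin{equation}
y_j\ge\delta(V_j)\overset{\eqref{basic}}{\ge}\nu_j+\frac1K\sum_kH(W_k\mid V_j)\ge\nu_j+\frac{\rho_j}{K-1}.\label{ybound}
\end{equation}
As $y_J=0$, this forces $\nu_J=\rho_J=0$. The numbers $x_j=\rho_{j-1}-\rho_j$ are non-negative, and they sum to $\rho_0=K-1$.

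Suppose that step $j$ belongs to database $n$. Apply \eqref{chain2} with $Y=V_{j-1}+W_k$, and then \eqref{drop}. This gives
\[
H(U_{n,j}\mid V_{j-1},W_k)\le M_j\,[\nu^{[k]}(V_{j-1})-\nu^{[k]}(V_j)].
\]
Averaging over $k$, we obtain
\begin{equation}
x_j\le M_j(\nu_{j-1}-\nu_j).\label{eff}
\end{equation}

Put $M_0=0$. For any sequence with $z_J=0$ we have
$\sum_jM_j(z_{j-1}-z_j)=\sum_j(M_j-M_{j-1})z_{j-1}$,
which is non-decreasing in each $z_j$. Therefore
\begin{align*}
K\alpha&\ge\sum_nH(U_{n,J})\overset{\eqref{chain1}}{=}\sum_{j=1}^JM_j(y_{j-1}-y_j)\\
&\overset{\eqref{ybound}}{\ge}\sum_{j=1}^JM_j(\nu_{j-1}-\nu_j)+\frac1{K-1}\sum_{j=1}^JM_jx_j
\overset{\eqref{eff}}{\ge}K-1+\frac1{K-1}\sum_{j=1}^JM_jx_j.
\end{align*}
By \eqref{eff} and \eqref{initial}, $0<\sum_jx_j/M_j\le\nu_0\le d-1$. The Cauchy--Schwarz inequality then gives $\sum_jM_jx_j\ge(K-1)^2/(d-1)$. Hence
\[
K\alpha\ge(K-1)\Big(1+\frac1{d-1}\Big)=\frac{K-1}{1-R},
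\]
which is \eqref{eq:linear}. \qed

\section{Proof of Theorem \ref{thm:general} -- Statement 1}\label{sec:single}

Intersections are not available for non-linear schemes, so we build the chain from auxiliary random variables. These are chosen by a convex envelope argument, as in \cite{WW}. Lemma \ref{lem:sdpi} also uses a conditionally independent copy, a device from \cite{ZY} that was applied to PIR in \cite{Tian}.

In this section the scheme is single-round and side variables take finitely many values. Fix a positive integer $J$ and let
\[
\phi(V)=\nu(V)+\delta(V)/J.
\]
For $M>0$, call $V$ \emph{$M$-stable} if
\begin{equation}
M[\phi(V)-\phi(V,X)]\le I(X;W\mid V)\quad\mbox{for every }X.\label{stable}
\end{equation}

\begin{lemma}\label{lem:exist}
For every $V$ and $M>0$ there is an $X$ such that $(V,X)$ is $M$-stable and
\[
I(X;W\mid V)\le M[\phi(V)-\phi(V,X)].
\]
\end{lemma}
\begin{proof}
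Since $\Omega$ is independent of $(V,W)$, we can write
\[
M\phi(V)-H(W\mid V)=\sum_v\Pr(V=v)\,f(P_{W|V=v}),
\]
where $f$ is a fixed continuous function on the simplex of distributions of $W$. By Carath\'eodory's theorem and compactness, each $P_{W|V=v}$ has a finite convex decomposition that attains the lower convex envelope of $f$. Let $X$ be the index in this decomposition. Then $X$ minimizes $M\phi(V,X)-H(W\mid V,X)$. Comparison with a constant gives the stated inequality, and comparison with any pair $(X,X')$ gives stability.
\end{proof}

The following lemma is the main step. At a stable $V$, side information can reduce the entropy of the answers only by revealing about $M$ times as much of the storage.

\begin{lemma}\label{lem:sdpi}
If $V$ is $M$-stable, then for all $X_1,\dots,X_N$,
\[
\sum_nI(X_n;S_n\mid V)\ge M\sum_n[h_n(V)-h_n(V,X_n)]-J.
\]
\end{lemma}
\begin{proof}
Let $e_n=h_n(V)-\frac1K\sum_kh_n(V,W_k)$. Taking $X=W_k$ in \eqref{stable} and using the monotonicity of $\nu$, we get $(M/J)[\delta(V)-\delta(V,W_k)]\le1$. Averaging over $k$ gives
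\begin{equation}
M\sum_ne_n\le J.\label{pin}
\end{equation}

Fix $n$. Draw $\widetilde X$ from the conditional law of $X_n$ given $(S_n,V)$, using fresh randomness. Then $(S_n,V,\widetilde X)\sim(S_n,V,X_n)$, and $\widetilde X-(S_n,V)-W$ is a Markov chain. It follows that
\[
I(\widetilde X;W\mid V)=I(X_n;S_n\mid V),\qquad h_n(V,\widetilde X)\overset{\eqref{local}}{=}h_n(V,X_n).
\]
Using also the monotonicity of $\delta$ and $h_n$, we find
\begin{align*}
\frac1MI(X_n;S_n\mid V)&\overset{\eqref{stable}}{\ge}\nu(V)-\nu(V,\widetilde X)
\overset{\eqref{drop}}{\ge}\frac1K\sum_k[h_n(V,W_k)-h_n(V,W_k,\widetilde X)]\\
&\ge h_n(V)-e_n-h_n(V,X_n).
\end{align*}
Sum over $n$ and apply \eqref{pin}.
\end{proof}

\subsection*{Storage Bound}

Fix $m>0$ and let $\tau=mK/J$. Let $V_0$ be constant. For $j\in[1:J]$, use Lemma \ref{lem:exist} to extend $V_{j-1}$ to a $j\tau$-stable $V_j$. Write $\delta_j,\nu_j,\phi_j$ for the values at $V_j$, and put $t_j=I(V_j;W)$. By construction,
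\begin{equation}
t_j-t_{j-1}\le j\tau(\phi_{j-1}-\phi_j).\label{step}
\end{equation}
For $j\in[1:J-1]$, Lemma \ref{lem:sdpi} with $X_n=V_{j+1}$ for all $n$ gives
\begin{equation}
\sum_nI(V_{j+1};S_n\mid V_j)\ge j\tau(\delta_j-\delta_{j+1})-J.\label{middle}
\end{equation}

At $V_J$ we apply the lemma with $X_n=(S_{1:n-1},W_k)$. Since $(\Omega,S_{1:n-1})$ determines $A^{[k]}_{1:n-1}$, the chain rule and \eqref{local} give $\sum_nh_n(V_J,X_n)\le\nu^{[k]}(V_J)$. Moreover,
\begin{align*}
\sum_nI(X_n;S_n\mid V_J)&=\sum_nH(S_n\mid V_J)-H(S_{1:N}\mid V_J,W_k)\\
&\overset{\eqref{store}}{\le}\sum_nH(S_n\mid V_J)-(K-t_J-1-K\epsilon).
\end{align*}
Averaging over $k$, we conclude that
\begin{equation}
\sum_nH(S_n\mid V_J)\ge J\tau(\delta_J-\nu_J)-J+K-t_J-1-K\epsilon.\label{last}
\end{equation}

The left sides of \eqref{middle}, for all $j$, and of \eqref{last} add up to at most $\sum_nH(S_n)=K\alpha$. Hence
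\[
K(\alpha-1+\epsilon)+J^2+1\ge\tau\sum_{j=1}^J\delta_j-(t_J+J\tau\nu_J).
\]
By \eqref{step} and $\nu_J\le\phi_J$, we have $t_J+J\tau\nu_J\le\tau\sum_{j=0}^{J-1}\phi_j$. As $\delta_0\le d$, it follows that
\begin{equation}
K(\alpha-1+\epsilon)+J^2+1\ge\tau\sum_{j=0}^{J-1}(\delta_j-\phi_j)-\tau d.\label{total}
\end{equation}
Since $\sum_kH(W_k\mid V_j)\ge K-t_j$, Lemma \ref{lem:basic} gives
\[
\delta_j-\phi_j\ge1-t_j/K-\epsilon-d/J.
\]
Furthermore,
\[
\sum_{j=0}^{J-1}t_j=\sum_{i=1}^{J-1}(J-i)(t_i-t_{i-1})
\overset{\eqref{step}}{\le}\tau\sum_{i=1}^{J-1}i(J-i)(\phi_{i-1}-\phi_i)
\le\frac{\tau J^2}4\,\phi_0,
\]
and $\phi_0\le d-1+\epsilon+d/J$ by \eqref{initial}. Substitute these bounds in \eqref{total} and divide by $K$. With $\sigma=(J^2+1)/K$, the result is
\begin{equation}
\alpha-1+\epsilon+\sigma\ge m\Big(1-\epsilon-\frac{2d}J\Big)-\frac{m^2}4\Big(d-1+\epsilon+\frac dJ\Big).\label{quad}
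\end{equation}

The right side decreases in $d$. For an achievable pair $(\alpha,R)$ we may therefore pass to the limit and put $\epsilon=0$ and $d=1/R$. Recall that $\alpha\ge1$ and $R\le1$, and take $J=\lceil K^{1/3}\rceil$. The statement is trivial if $K^{1/3}\le6$ or $R\le2/J$. Otherwise, maximizing \eqref{quad} over $m>0$ gives
\[
\alpha+\sigma\ge1+\frac{(1-2d/J)^2}{d-1+d/J}\ge1+\frac{1-4d/J}{d-1+d/J}=\frac{1-3/J}{1-R+1/J}.
\]
For $x\ge1$ and $u,\sigma\ge0$ we have the elementary bound
\begin{equation}
\frac{1-u}{x+\sigma}\ge\frac1x-\sigma-u.\label{elem}
\end{equation}
Thus $R\le1-1/\alpha+4/J+\sigma$. Finally, $4/J\le4K^{-1/3}$, and $\sigma\le2K^{-1/3}$ because $K^{1/3}>6$. \qed

\section{Proof of Theorem \ref{thm:general} -- Statement 2}\label{sec:reusable}

With several rounds, a query may depend on the contents of other databases, so \eqref{local} can fail. We therefore build the side variables from complete retrievals. Define the remaining redundancy
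\[
\Delta(V)=\sum_nH(S_n\mid V)-H(W\mid V).
\]
It equals $K(\alpha-1)$ for constant $V$, and by \eqref{store} it is always at least $-K\epsilon$.

\begin{lemma}\label{lem:sample}
Given $V$, perform $p$ retrievals of $W_k$, each with fresh randomness. Let $X_i$ consist of the randomness and all answers of the $i$-th retrieval, and put $V'=(V,X_{1:p})$. Then
\begin{align}
I(V';W\mid V)&\le1+p\,\nu^{[k]}(V),\label{s1}\\
\sum_nI(V';S_n\mid V)&\ge p\,\delta(V').\label{s2}
\end{align}
\end{lemma}
\begin{proof}
The randomness of the retrievals is independent of $(V,W)$. Hence $I(X_{1:p};W\mid V,W_k)\le p\,\nu^{[k]}(V)$. Adding $I(X_{1:p};W_k\mid V)\le1$ proves \eqref{s1}.

The variable $X_i$ determines the transcript of database $n$ in retrieval $i$. Expand the mutual information between this transcript and $S_n$, given $(V,X_{1:i-1})$, by the chain rule, and keep only the terms that belong to answers. Each answer is determined by $S_n$ and the preceding part of the transcript, so these terms add up to $h_n(V,X_{1:i-1})$. Thus
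\[
I(X_i;S_n\mid V,X_{1:i-1})\ge h_n(V,X_{1:i-1})\ge h_n(V').
\]
Summing over $i$ and $n$ proves \eqref{s2}.
\end{proof}

\subsection*{Storage Bound}

Let $p=\lceil K^{1/3}\rceil\ge2$ and let $V_0$ be constant. Given $V_j$, put $t_j=I(V_j;W)$ and $\delta_j=\delta(V_j)$. Since $\sum_kH(W_k\mid V_j)\ge K-t_j$, some $k$ has $H(W_k\mid V_j)\ge1-t_j/K$. Obtain $V_{j+1}$ from Lemma \ref{lem:sample} with this $k$. By \eqref{s1} and \eqref{initial},
\[
t_j\le j\,[1+p(d-1+\epsilon)].
\]
By \eqref{s1}, \eqref{s2} and \eqref{basic},
\[
\Delta(V_j)-\Delta(V_{j+1})\ge p\delta_{j+1}-1-p\,\nu^{[k]}(V_j)
\ge p(\delta_{j+1}-\delta_j)+p(1-t_j/K-\epsilon)-1.
\]
Summing over $j\in[0:J-1]$ and using $\delta_0\le d$, we get
\[
K(\alpha-1+\epsilon)+pd\ge\sum_{j=0}^{J-1}\Big(p(1-\epsilon)-1-\frac{pj\,[1+p(d-1+\epsilon)]}K\Big).
\]

For an achievable pair and each fixed $J$, we may again put $\epsilon=0$ and $d=1/R\ge1$. The summand becomes $p-1-cj$, where $c=p[1+p(d-1)]/K>0$. Choose $J=\lceil(p-1)/c\rceil$, so that the sum contains exactly the positive terms. It is then at least
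\[
\int_0^{(p-1)/c}(p-1-cx)\,dx=\frac{(p-1)^2}{2c}.
\]
Consequently,
\[
2\alpha-1+\frac{2p}{RK}\ge1+\frac{(1-1/p)^2}{d-1+1/p}\ge\frac{d-1/p}{d-1+1/p}\ge\frac{1-1/p}{1-R+1/p}.
\]
By \eqref{elem},
\[
R\le1-\frac1{2\alpha-1}+\frac2p+\frac{2p}{RK}.
\]
If $R\le K^{-1/3}$, the statement is trivial. Otherwise the last two terms add up to at most $6K^{-1/3}$, because $K^{1/3}\le p\le2K^{1/3}$. \qed

\section{Conclusion}

In the multiround model of Sun and Jafar, privacy for one retrieval costs no storage and asymptotically no download, unless all databases collude. With one round there is a real tradeoff. When the number of databases is unrestricted, it is $R=1-(K-1)/(K\alpha)$ for linear schemes, and it tends to $R=1-1/\alpha$ for general schemes. Requiring privacy for just two retrievals brings this tradeoff back for multiround schemes, up to a factor of two in the redundancy. We have not closed that factor. The exact non-linear single-round tradeoff for finite $K$ also remains open, even for $K=N=2$.

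\end{document}
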